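\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Fq{{\mathbf F}_q}
\newcommand\Gm{{\mathbf G}_m}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\CG{\mathcal G}
\newcommand\CK{\mathcal K}
\newcommand\CL{\mathcal L}
\newcommand\CP{\mathcal P}
\newcommand\CS{\mathcal S}
\newcommand\CW{\mathcal W}
\newcommand\ve{\varepsilon}
\newcommand\la{\lambda}
\newcommand\iv{^{-1}}
\newcommand\reg{_{\mathrm{reg}}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\IC{\operatorname{IC}}
\newcommand\diag{\operatorname{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rmk{\par\medskip\refstepcounter{thm}\noindent\textbf{Remark \thethm.}\ }

\begin{document}
\title[Generalized Green functions and localization]
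{Generalized Green functions of $SL_n$ \\ and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoji determined the scalars left open by Lusztig's algorithm for the
generalized Green functions of $SL_n$, using graded Hecke algebras for the
non-split form. We give one short proof for the split and the non-split form,
valid in every characteristic. It consists of a determinant identity and the
localization theorem for $\Gm$. In the non-split case the formula as
originally stated lacks a sign for certain classes, and we supply it.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider a connected reductive group $G$ over $\Fq$, and write $F$ for its
Frobenius map. Lusztig [L2, \S24] gave an algorithm which expresses the
generalized Green functions of $G^F$ through characteristic functions of local
systems on unipotent classes. Each of these functions is known only up to a
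scalar $\gamma$. Finding $\gamma$ amounts to finding the Frobenius action $\Phi$
on the top cohomology $H^m_c(\CP_u,\dot\CE)$ of a generalized Springer fibre.

For the ordinary Green functions of unitary groups this was done by Hotta and
Springer [HS]. Shoji [S1, Theorems 3.4 and 4.4] treated all generalized Green
functions of $SL_n$. For split $F$ he used a filtration of $\CP_u$ and induction
on $n$. For non-split $F$ he assumed that the characteristic is large, and used
a transversal slice together with the simplicity of certain standard modules of
graded Hecke algebras, a theory which he first had to carry over to $l$-adic
cohomology. In [S2] he introduced a Frobenius version of Lusztig's restriction
theorem. This is also the main tool of L\"ubeck and Shoji [LuS], who obtain,
among much else, a closed formula for $\gamma$ for non-split $SL_n$.

In this paper both theorems of [S1] are derived from a single statement,
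Theorem 1.5, in arbitrary characteristic. We need no Hecke algebras, slices,
restriction theorem or induction on the rank. The idea is to move $u$ to $au$,
where $a$ is a scalar on each Jordan block of $u$. For generic $a$ the fibre
over $au$ is finite, and $\Phi$ can be read off there. The ordinary cohomology
of the fibre jumps at $a=1$, but its $\Gm$-equivariant cohomology in large
degree does not. The factor $(\pm q)^{m/2}$ then comes from the action of $F$
on the cohomology of $B\Gm$.

One correction is necessary. We recover Theorem 3.4 of [S1] exactly. We recover
Theorem 4.4 with an additional factor $\kappa=\pm1$, which is $1$ whenever the
cuspidal local system has odd order. When $\kappa=-1$ the formula of [S1] is
false as printed; Remark 5.3 checks this directly for $SU_4$. All references
to [S1] are to its arXiv version.

Two of our ingredients have earlier sources. Localization was used by Treumann
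[T] to prove the induction theorem for Springer representations, and Section 3
adapts that idea to local systems with Frobenius structure; see also [GM].
The sign character in Section 2 is an instance of the linear character
introduced by Bonnaf\'e [B], who also worked over the regular elements. We prove
what we need of both. Apart from general facts on $l$-adic sheaves, the proof
of Theorem 1.5 quotes only the generalized Springer correspondence, in the form
stated in 1.2.

\section{Preliminaries}

\para
Let $k=\bar{\mathbf F}_q$, of characteristic $p$, let $V=k^n$ and $G=SL(V)$.
We take for $F$ either the standard Frobenius map $F_0$ (split type), or
$g\mapsto J\,{}^tF_0(g)\iv J\iv$ with $J$ the antidiagonal permutation matrix
(non-split type). In the second case $G^F$ is the special unitary group of a
hermitian form on $\mathbf F_{q^2}^n$. Put $\ve=1$ in the first case and
$\ve=-1$ in the second.

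Write $n=dt$ with $d$ prime to $p$. Let $P=LU_P$ be the group of block upper
triangular matrices in $G$ with $t$ blocks of size $d$, $L$ being block
diagonal. Then
\[
Z=Z_L^0=\{(z_1,\dots,z_t)\mid z_1\cdots z_t=1\},\qquad \CW=N_G(L)/L=S_t .
\]
Let $w_F$ be $1$ if $F$ is split, and the longest element $w_0$ of $\CW$
otherwise. We have $F(z)=w_F(z)^{\ve q}$ for $z\in Z$, and $F$ acts on $\CW$ as
conjugation by $w_F$. For any group of block scalar matrices, the subscript
``reg'' denotes the subset where the scalars are distinct.

Let $C$ be the regular unipotent class of $L$, and $D\supset C$ the unipotent
class of $G$ of type $(d^t)$. Fix $v_0\in C^F$. Its centralizer in $GL_n$ is
$GL_t(k[T]/T^d)$, on which the determinant is the $d$-th power of the
determinant modulo $T$. Hence the component groups $A_L(v_0)$ and $A_G(v_0)$ are
both identified with the group $\boldsymbol\mu_d$ of $d$-th roots of unity, by
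$\zeta\mapsto\diag(\zeta I_d,I_{n-d})$.

Let $\rho_0$ be an $F$-stable faithful character of this group. It defines a
cuspidal local system $\CE$ on $C$, and every $F$-stable cuspidal datum of $G$
arises so. It also defines a $G$-equivariant local system $\CE_D$ on $D$
extending $\CE$. We give both the Frobenius structure which is the identity on
the stalk at $v_0$, and we write $\eta$ for the characteristic function of
$\CE_D$. Thus $\eta$ takes the value $\rho_0(c)$ at the twist $(v_0)_c$ of $v_0$
by $c\in A_G(v_0)$, as in [S1, 1.3]. The map induced by a Frobenius structure on
sections or on cohomology is always denoted by $\Phi$.

\para
Put
\[
\dot G=\{(g,xP)\in G\times G/P\mid x\iv gx\in ZCU_P\},
\]
and let $\pi:\dot G\to G$ be the first projection. The variety $\dot G$ is
smooth and irreducible. A point of it is an element $g$ with a $g$-stable flag
$(V_j)$, $\dim V_j=jd$, such that $g$ acts on $V_j/V_{j-1}$ as a single Jordan
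block, with eigenvalue $z_j$ say, and $z\in Z$. Pulling back $\CE$ by the
$C$-component of $x\iv gx$ defines a local system $\dot\CE$ on $\dot G$. We put
$K=\pi_!\dot\CE$. For unipotent $u$ we write $\CP_u=\pi\iv(u)$, so that the
stalk of $K$ at $u$ has cohomology $H^*_c(\CP_u,\dot\CE)$.

Let $Y$ be the union of the conjugates of $Z\reg C$, and $\tilde Y=\pi\iv(Y)$.
We use the following results of Lusztig [L1, \S\S3--4, 6.5, 9.2, 10.3]; for the
labelling in (c) see [LS, \S5]. They are formulated there with
$\IC(\bar C,\CE)$. This is the extension of $\CE$ by zero, since no smaller
class of $L$ carries a local system with central character of order $d$.

\smallskip
(a) $\tilde Y\simeq G\times^L(Z\reg C)$ is a Galois covering of $Y$ with group
$\CW$, and $K[\dim Y]$ is a $G$-equivariant perverse sheaf.

(b) $\CW$ acts on $K$. Over $Y$, each $w$ acts through an isomorphism of
$\dot\CE$ lying over the deck transformation $w$. The action is normalized by
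being trivial on the stalk at a regular unipotent element. Frobenius acts on it
through its action on $\CW$, so that $\Phi w_F$ commutes with $\CW$.

(c) For a partition $\mu=(\mu_1\ge\dots\ge\mu_r)$ of $t$, let $E_\mu$ be the
corresponding irreducible $\CW$-module. Put $\la=d\mu$ and
$m_\la=2\sum_i(i-1)\la_i$, and let $C_\la$ be the unipotent class of type $\la$.
The restriction of $K$ to the unipotent variety is
$\bigoplus_\mu E_\mu\otimes\IC(\bar C_{\la},\CE_{\la})[-m_{\la}]$, with
$\CE_\la$ of rank one.

\para
From now on we fix $\la=d\mu$ and $u\in C_\la^F$, and write $m=m_\la$,
$E=E_\mu$. Let $\rho$ be the character of $A_G(u)$ attached to $\CE_\la$. By (c)
and the support conditions for intersection cohomology,
\begin{equation*}\tag{1.3.1}
\begin{gathered}
H^m_c(\CP_u,\dot\CE)=H^m_c(\CP_u,\dot\CE)_\rho\simeq E,\\
E\text{ does not occur in }H^i_c(\CP_u,\dot\CE)\text{ for }i\ne m.
\end{gathered}
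\end{equation*}
Let $\sigma_E$ be the operator by which $F$ acts in the chosen extension of $E$
to $\CW\rtimes\langle F\rangle$. As in [S1, 3.3 and 4.3], extend $\rho$ so that
$F$ acts trivially. Then the scalar $\gamma$ of [S1, 1.3--1.4] is defined by
\begin{equation*}\tag{1.3.2}
\Phi=\gamma\,q^{m/2}\sigma_E\quad\text{on }H^m_c(\CP_u,\dot\CE).
\end{equation*}

\para
Choose a decomposition $V=\bigoplus_{i=1}^rV^{(i)}$ into Jordan blocks of $u$,
with $\dim V^{(i)}=\la_i$. We require it to be defined over $\Fq$ if $F$ is
split, and to be defined over $\mathbf F_{q^2}$ and orthogonal otherwise. Some
element of $C_\la^F$ has such a decomposition, and hence all do, because
$C_\la^F$ is a single $GL_n^F$-orbit.

Let $M\subset G$ be the stabilizer of all the $V^{(i)}$, and $Q\subset M$ the
stabilizer of all the spaces $V^{(i)}\cap\Ker(u-1)^{jd}$. The group $M$ is
$F$-stable. So is $Q$, being the only parabolic subgroup of $M$ of its type
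which contains $u$. Choose an $F$-stable Levi subgroup $L_1$ of $Q$, and let
$u_1$ be the image of $u$ under $Q\to L_1$. Then $L_1$ has $t$ blocks of size
$d$, and $u_1\in D^F$.

Put $A=Z^0_M$ and $A'=Z^0_{L_1}\supset A$. On $A'$ we have
$F(z)=\tau(z)^{\ve q}$ for a permutation $\tau$ of the blocks of $L_1$. If $F$ is
split then $\tau=1$. Otherwise $\tau$ reverses the $\mu_i$ blocks inside each
$V^{(i)}$. In both cases $F(a)=a^{\ve q}$ for $a\in A$. We define
\[
\kappa=\sgn(\tau w_F)^{d-1}=
\begin{cases}
1&\text{if $F$ is split},\\
(-1)^{(d-1)\sum_{i<j}\mu_i\mu_j}&\text{if $F$ is non-split}.
\end{cases}
\]

\begin{thm}
For any $p$, the map $\Phi w_F$ acts on $H^m_c(\CP_u,\dot\CE)$ as the scalar
$\kappa\,\eta(u_1)(\ve q)^{m/2}$.
\end{thm}

The scalar $\kappa\,\eta(u_1)$ is found in Section 2, and the proof is completed
in Section 3.

\section{Regular elements}

\para
Let $R$ be the set of $g\in G$ which have a cyclic vector, and whose
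characteristic polynomial is $f_g^d$, where $f_g=\prod_i(T-z_i)$ for some
$z\in Z$. It is covered by the open sets $R_e$ $(0\ne e\in V)$ on which
\[
\Delta(g)=\det(e,ge,\dots,g^{n-1}e)
\]
does not vanish. The basis $e,ge,\dots,g^{n-1}e$ and the polynomial $f_g$ are
free coordinates on $R_e$; here we use that $f\mapsto f^d$ is a closed embedding
on monic polynomials, as $p\nmid d$. So $R$ is smooth. The set $Y$ is its dense
open subset where $f_g$ has distinct roots.

The stable subspaces of $g\in R$ are the kernels of polynomials in $g$. So a flag
in $\pi\iv(g)$ is given by $V_j=\Ker\prod_{i\le j}(g-z_i)^d$, and
\begin{equation*}\tag{2.1.1}
\dot R:=\pi\iv(R)\simeq\{(g,z)\in R\times Z\mid f_g=\textstyle\prod_i(T-z_i)\}.
\end{equation*}
Thus $\pi$ is finite over $R$, and the action of $\CW$ on $\tilde Y$ extends to
$\dot R$, by permutation of the $z_i$.

\para
Let $\nu:Y\to D$ send $g$ to its unipotent part. It is a morphism, since
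$\nu\pi$ is one by 1.2 (a). Let $\CS$ be the sign-isotypic summand of $\pi_*\Ql$
on $Y$. We define a local system of rank one on $Y$, with Frobenius structure, by
\[
\CF=\nu^*\CE_D\otimes\CS^{\otimes(d-1)}.
\]
On $\tilde Y\simeq G\times^L(Z\reg C)$, both $\pi^*\nu^*\CE_D$ and $\dot\CE$ are
the $G$-equivariant extension of $\Ql\boxtimes\CE$, while $\pi^*\CS=\Ql$
canonically. Therefore
\begin{equation*}\tag{2.2.1}
\pi^*\CF\simeq\dot\CE\quad\text{on $\tilde Y$, compatibly with Frobenius.}
\end{equation*}

\begin{lem}
$\CF$ extends to a local system on $R$.
\end{lem}

\begin{proof}
As $R$ is smooth, extensions are unique, and it suffices to extend $\CF$ from
$Y\cap R_e$ to $R_e$. Let $g=g_sg_u$ be the Jordan decomposition of
$g\in Y\cap R_e$, and put $N=g_u-1$, $f=f_g$. Then $V$ is free on the generator
$e$ over $k[g]\simeq k[g_s]\otimes k[N]/(N^d)$. So the vectors
\[
N^ag_s^be\qquad(0\le a<d,\ 0\le b<t),
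\]
ordered lexicographically by $(b,a)$, are the columns of an invertible matrix
$h=h(g)$. The element $v=h\iv g_uh$ lies in $C$ and does not depend on $g$.

On the covering $\delta^d=\det h$, the matrix
$h\cdot\diag(\delta\iv I_d,I_{n-d})$ lies in $G$ and conjugates $v$ to $g_u$.
This trivializes $\nu^*\CE_D$, and the deck transformations act through
$\boldsymbol\mu_d\simeq A_G(v)$. Hence
$\nu^*\CE_D\simeq(\det h)^*\CK$, where $\CK$ is the local system on $\Gm$
attached to the covering $\delta\mapsto\delta^d$ and a faithful character of
$\boldsymbol\mu_d$.

The polynomials $f^aT^b$ are monic, of degrees $0,1,\dots,n-1$. So the vectors
$f(g)^ag^be$ have determinant $\pm\Delta(g)$. Since $g=g_s+g_sN$ and $f(g_s)=0$,
\[
f(g)^ag^b\equiv\bigl(g_sf'(g_s)\bigr)^aN^ag_s^b\pmod{N^{a+1}}.
\]
Multiplication by $g_sf'(g_s)$ on $k[g_s]$ has determinant
$\prod_iz_if'(z_i)=\pm\varpi^2$, where $\varpi=\prod_{i<j}(z_i-z_j)$. Taking the
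product over $a$, we obtain
\[
\Delta=\pm\,\varpi^{d(d-1)}\det h .
\]
The function $\varpi^{d(d-1)}$ on $Y$ has the $d$-th root $\varpi^{d-1}$ on
$\tilde Y$, on which $\CW$ acts by $\sgn^{d-1}$. So it pulls $\CK$ back to
$\CS^{\otimes(d-1)}$. Consequently $\CF\simeq\Delta^*\CK$ on $Y\cap R_e$, and
$\Delta^*\CK$ is a local system on all of $R_e$.
\end{proof}

We denote the extension by $\CF$ again. Since $R$ and $\dot R$ are smooth, the
Frobenius structure of $\CF$ extends to $R$, and (2.2.1) extends to $\dot R$.

\begin{cor}
We have $K|_R\simeq\CF\otimes\pi_*\Ql$, compatibly with Frobenius. The group
$\CW$ acts on the second factor only, through its action on $\dot R$.
\end{cor}

\begin{proof}
The isomorphism is the projection formula. We compare the action of $w$ just
described with that of 1.2 (b). Over $Y$ they differ by a scalar, because
$\dot\CE$ has rank one and $\tilde Y$ is irreducible. They differ by the same
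scalar over $R$, because $\pi_*\dot\CE$ has no non-zero local section supported
on $R-Y$. The fibre over a regular unipotent element is one point, and there both
actions are trivial. So the scalar is $1$.
\end{proof}

\begin{lem}
The set $A\reg u$ lies in $R$, and $\CF$ is constant on it. The map $\Phi$ acts
on $\Gamma(A\reg u,\CF)$ as the scalar $\kappa\,\eta(u_1)$.
\end{lem}

\begin{proof}
For $a\in A\reg$, the Jordan blocks of $au$ have distinct eigenvalues, so
$au\in R$. Thus $A\reg u$ is contained in $A'u\cap R$, which is open in $A'u$,
hence smooth and irreducible. It suffices to prove both assertions for
$A'u\cap R$. For this it suffices to prove them for a dense open subset, and we
take $B=A'\reg u$.

Let $z\in A'\reg$. The semisimple part of $zu\in zu_1U_Q$ is $U_Q$-conjugate to
$z$, and $Z_Q(z)=L_1$. So $zu$ is $U_Q$-conjugate to $zu_1$. Hence $B\subset Y$,
and $\nu$ maps $B$ into the $U_Q$-orbit of $u_1$. The stabilizer of $u_1$ in
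$U_Q$ is unipotent, so it maps trivially to $A_G(u_1)\simeq\boldsymbol\mu_d$.
Therefore $\CE_D$ is constant on this orbit, and $\Phi$ acts on its sections as
it does on the stalk at $u_1$. So $\nu^*\CE_D$ is constant on $B$, with
$\Phi=\eta(u_1)$.

By (2.1.1), $\tilde Y$ is a trivial covering over $B$. Its sheets are indexed by
the bijections $o$ from $\{1,\dots,t\}$ to the set of blocks of $L_1$, and $F$
sends the sheet $o$ to the sheet $\tau ow_F$. So $\CS$ is constant on $B$, with
$\Phi=\sgn(\tau w_F)$. The lemma now follows from the definition of $\CF$.
\end{proof}

\section{Localization}

\para
Let $S=\Gm$, with Frobenius map $s\mapsto s^{\ve q}$. The cohomology of its
classifying stack is $H^*_S=H^*(BS)=\Ql[\xi]$, where $\xi$ is the first Chern
class of the tautological line bundle. Frobenius pulls this bundle back to its
$\ve q$-th power, so
\begin{equation*}\tag{3.1.1}
\Phi=(\ve q)^i\quad\text{on the line }H^{2i}_S .
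\end{equation*}
For an $S$-variety $X$ with an equivariant local system $\CL$, put
$H^j_{S,c}(X,\CL)=H^j(BS,R\Gamma_c(X,\CL))$. In any given range of degrees, $BS$
may be replaced by a projective space of large dimension, so proper base change
applies to it. The next lemma is the usual localization theorem.

\begin{lem}
Let $X$ be a locally closed $S$-stable subvariety of a projective space on which
$S$ acts linearly. Then the restriction map
$H^j_{S,c}(X,\CL)\to H^j_{S,c}(X^S,\CL)$ is bijective for $j>2\dim X$.
\end{lem}

\begin{proof}
Put $X'=X-X^S$. We must show that $H^j_{S,c}(X',\CL)=0$ for $j>2\dim X$. In these
degrees multiplication by $\xi$ is bijective, by the Gysin sequence. On the other
hand, stratify $X'$ according to which coordinates in an eigenbasis vanish. On
each stratum, a ratio of two coordinates is an invertible function of non-zero
weight. It trivializes a non-zero power of the tautological bundle, so $\xi$ acts
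as zero there. Hence $\xi$ is nilpotent on $H^*_{S,c}(X',\CL)$, and the vanishing
follows.
\end{proof}

\para
We now prove Theorem 1.5. Choose distinct integers $n_1,\dots,n_r$ with
$\sum n_i\la_i=0$, and let $s\in S$ act on $V^{(i)}$ as $s^{n_i}$. This is an
$F$-equivariant homomorphism $S\to A$. Through it $S$ acts on $G$ and on
$\dot G$, and it fixes $Au$ pointwise.

We first find the fixed points in $X=\pi\iv(Au)$. In an $S$-fixed flag over $au$,
each $V_j$ is the sum of its intersections with the $V^{(i)}$. The quotient
$V_j/V_{j-1}$ is a single Jordan block, so it comes from a single summand
$V^{(\omega_j)}$. Since $V^{(i)}$ has just one $u$-stable subspace of each
dimension, the flag is determined by the word $\omega=(\omega_1,\dots,\omega_t)$.
This word belongs to the set $\Omega$ of words containing each letter $i$ exactly
$\mu_i$ times. Conversely, each $\omega\in\Omega$ gives a fixed flag which lies
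over every $au$. Thus
\[
X^S=A\times\Omega .
\]
On $A\times\{\omega\}$ the $C$-component used to define $\dot\CE$ does not depend
on $a$. So $\dot\CE$ is constant there.

By 1.2 (a), $K$ descends to the quotient stack $[G/S]$ together with the action
of $\CW$, since pull-back to $G$ is fully faithful on perverse sheaves
[BBD, 4.2.5]. Restrict it to $[Au/S]=A\times BS$, and let $\CG^j$ be its $j$-th
direct image on $A$. This sheaf carries a $\CW$-action and a Frobenius structure.
Its stalk at $a$ is $H^j_{S,c}(\pi\iv(au),\dot\CE)$, and there is a spectral
sequence
\begin{equation*}\tag{3.3.1}
H^b_S\otimes\mathcal H^c(K|_{Au})\Longrightarrow\CG^{b+c},
\end{equation*}
compatible with $\CW$ and with Frobenius.

Fix an even integer $j>\max(m,2\dim G/P)$. Restriction to $X^S$ maps $\CG^j$ to
the tensor product of $H^j_S$ with the direct image of $\dot\CE|_{A\times\Omega}$
on $A$. By Lemma 3.2 this map is bijective on every stalk. Hence
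\begin{equation*}\tag{3.3.2}
\CG^j\text{ is a constant sheaf on }A .
\end{equation*}

\para
It remains to compare the point $a=1$ with $A\reg$. By (2.1.1),
$\pi\iv(A\reg u)=A\reg\times\Omega$. Over $A\reg u$ the complex $K$ is therefore
concentrated in degree $0$, and it is described by Corollary 2.4. From (3.3.2)
and (3.3.1) we get isomorphisms
\[
\CG^j_1\xleftarrow{\ \sim\ }\Gamma(A,\CG^j)\xrightarrow{\ \sim\ }
\Gamma(A\reg,\CG^j)\simeq H^j_S\otimes\Gamma(A\reg u,\CF)\otimes\Ql^{\,\Omega},
\]
which commute with $\CW$ and $\Phi$. Here $\CW$ acts on $\Omega$ by permuting
positions. The map $F$ acts on $\Omega$ as $w_F$, because $F(a)=a^{\ve q}$ on $A$
and $F(z)=w_F(z)^{\ve q}$ on $Z$. So $\Phi w_F$ is the identity on the last
factor. By (3.1.1) and Lemma 2.5,
\begin{equation*}\tag{3.4.1}
\Phi w_F=\kappa\,\eta(u_1)(\ve q)^{j/2}\quad\text{on }\CG^j_1 .
\end{equation*}

Now take the stalk of (3.3.1) at $a=1$. By (1.3.1), its $E$-isotypic part is
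concentrated in the row $c=m$. So the $E$-isotypic part of $\CG^j_1$ is
\[
H^{j-m}_S\otimes H^m_c(\CP_u,\dot\CE).
\]
The first factor is a line on which $\Phi w_F=(\ve q)^{(j-m)/2}$. Dividing
(3.4.1) by this number gives Theorem 1.5. \qed

\section{$G=SL_n$ with $F$ of split type}

\para
Let $e_1,\dots,e_n$ be the standard basis of $V$. The split element of
[S1, 3.1] is $u_\la=1+y_\la$, where $y_\la e_i=0$ if $i$ is one of the sums
$\la_1+\dots+\la_j$, and $y_\la e_i=e_{i+1}$ otherwise. We take $v_0=u_{(d^t)}$,
as in [S1, 3.3]. Replacing $u_\la$ by $y_\la$ changes neither the variety
$\CP_{u_\la}$ nor its local system. So the following is Theorem 3.4 of [S1].

\begin{thm}
Let $F$ be split and $p$ arbitrary. Then $\Phi=q^{m/2}$ on
$H^m_c(\CP_{u_\la},\dot\CE)=H^m_c(\CP_{u_\la},\dot\CE)_\rho$, and $\gamma=1$.
\end{thm}

\begin{proof}
In 1.4 take for the $V^{(i)}$ the spans of consecutive basis vectors, and take
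$L_1=L$. Then $u_1=v_0$, so $\eta(u_1)=1$. Apply Theorem 1.5 and (1.3.2), in
which $\sigma_E=1$.
\end{proof}

\section{$G=SL_n$ with $F$ of non-split type}

\para
In the non-split case, [S1, 4.2--4.3] works with nilpotent elements of the
following shape. Take a basis $f^{(i)}_j$ $(1\le i\le r,\ 1\le j\le\la_i)$ of
$\mathbf F_{q^2}^n$ such that $\langle f^{(i)}_j,f^{(i')}_{j'}\rangle\ne0$
exactly when $i=i'$ and $j+j'=\la_i+1$. The element
$y_\la\in\mathfrak{sl}_n^F$ sends $f^{(i)}_j$ to a non-zero multiple of
$f^{(i)}_{j+1}$ for $j<\la_i$, and to $0$ for $j=\la_i$. The element $y_1$ kills
$f^{(i)}_j$ if $d\mid j$, and agrees with $y_\la$ on the other basis vectors.
Finally, $y_0$ is an $F$-fixed regular nilpotent element of
$\operatorname{Lie}L$. One writes $y_1=(y_0)_{c_1}$ with $c_1\in A_G(y_0)$, and
puts $\eta_\la=\rho_0(c_1)$. The particular coefficients of $y_\la$ and the
particular choice of $y_0$ will play no role.

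As in [S1, 1.6], varieties and local systems are transported to the Lie algebra
by a $G$-equivariant and $F$-equivariant isomorphism $\log$ from the unipotent
variety to the nilpotent variety. Put $u=\log\iv y_\la$ and $v_0=\log\iv y_0$.
This change of language is the only place where [S1]'s hypothesis on $p$ enters
here, since Theorem 1.5 covers every $u\in C_\la^F$ for every $p$.

\begin{thm}
Let $F$ be non-split, and put $\kappa=(-1)^{(d-1)\sum_{i<j}\mu_i\mu_j}$. Then
\[
\Phi w_0=\kappa\,\eta_\la(-q)^{m/2}\quad\text{on }
H^m_c(\CP_u,\dot\CE)=H^m_c(\CP_u,\dot\CE)_\rho .
\]
With the convention $\sigma_E=w_0$ of {\rm[S1, 4.5]}, we have
$\gamma=\kappa\,\eta_\la(-1)^{m/2}$.
\end{thm}

\begin{proof}
In 1.4 let $V^{(i)}$ be the span of the $f^{(i)}_j$. Let $L_1$ be the stabilizer
of all the spans of $f^{(i)}_{bd+1},\dots,f^{(i)}_{bd+d}$. It is $F$-stable,
since the form pairs these spans among themselves. The projection of $y_\la$ to
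$\operatorname{Lie}L_1$ is $y_1$. This projection is a limit of conjugations, so
it commutes with $\log$. Hence $u_1=\log\iv y_1=(v_0)_{c_1}$, and
$\eta(u_1)=\eta_\la$. Apply Theorem 1.5 and (1.3.2).
\end{proof}

\rmk
Theorem 4.4 of [S1] is Theorem 5.2 without the factor $\kappa$. The two agree
unless $d$ is even and the number of odd parts of $\mu$ is $2$ or $3$ modulo $4$.
The following example, which does not use Sections 2 and 3, shows that $\kappa$
cannot be omitted.

Let $n=4$, $d=2$ and $\la=(2,2)$, so that $m=4$ and $y_\la=y_1$. The variety
$\CP_{v_0}$ consists of the planes spanned by $e$ and $(v_0-1)e$, where
$(v_0-1)e\ne0$. It is a smooth irreducible surface. Since
$H^4_c(\CP_{v_0},\dot\CE)\ne0$, the local system $\dot\CE$ is constant on it.
Frobenius is the identity on the stalk at the rational point $P$, and so
$\Phi=q^2$ on $H^4_c(\CP_{v_0},\dot\CE)$. Twisting by $c_1$ gives
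$\Phi=\eta_\la q^2$ on $H^4_c(\CP_u,\dot\CE)$. By 1.2 (c), $\CW=S_2$ acts there by
the sign character. Thus $\Phi w_0=-\eta_\la q^2$, whereas [S1] gives
$\eta_\la q^2$. The argument of [S1, 4.14--4.15] treats $H^0_c(\CP_u,\dot\CE)$ as
one-dimensional, but in this example it is zero.

\rmk
Lusztig's preferred extension [L2, 17.2] is $\sigma_E=(-1)^{a_E}w_0$, where
$a_E=\sum_i(i-1)\mu_i$. With this convention Theorem 5.2 reads
$\gamma=\kappa\,\eta_\la(-1)^{a_E-m/2}$. This has the shape of the formula
[LuS, (1.7.5)]. We have not compared the root of unity occurring there with
$\kappa\,\eta_\la$.

\end{document}
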